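\documentclass[12pt, DIV=15]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Can}{\mathcal C}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\sign}{sign}

\title{Countable sets of reals in the classification of analytic flows on the two-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that equality of countable sets of reals is Borel reducible to orbital topological equivalence of real-analytic vector fields on the two-torus, already within one analytic two-parameter family. Hence this equivalence is strictly more complicated than every countable Borel equivalence relation, and complete numerical invariants do not exist even if they may take countably many values on each class. This strengthens a theorem of Goncharuk. We also show that the equivalence is not Borel for analytic vector fields on the plane, and that for smooth vector fields on the torus it is neither Borel nor classifiable by countable structures.
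\end{abstract}

\section{Introduction}

How hard it is to classify circle maps without periodic points depends on their regularity. Diffeomorphisms of class $C^2$ (Denjoy) and analytic homeomorphisms (J.-C.~Yoccoz \cite{Yoc}) have no wandering intervals, so one number determines them up to conjugacy. For general homeomorphisms, N.~Markley \cite{Mar} showed that one must also record a countable set, the positions of the wandering intervals.

Descriptive set theory allows one to prove that invariants of a given kind cannot suffice. M.~Foreman, D.~Rudolph and B.~Weiss \cite{FRW} showed that isomorphism of ergodic transformations is not a Borel relation. For topological conjugacy of smooth diffeomorphisms, M.~Foreman and A.~Gorodetski \cite{FG} excluded numerical invariants in dimensions at least two, and proved that the relation is not Borel in dimensions at least five. B.~Peng \cite{Peng} then excluded classification by countable structures in dimensions at least two. Such constructions typically insert infinitely many independent local pieces into one map, which cannot be done analytically on a compact manifold.

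The closest predecessor of this paper is the work of N.~Goncharuk \cite{Gon}. She proved that neither smooth nor analytic flows on the torus have a complete Borel numerical invariant. Her flows have an irrational rotation as the return map, with two orbits marked by separatrices. The relative position of the two orbits reproduces the orbit equivalence relation $E_\phi$ of the rotation. Among Borel relations without numerical invariants, $E_\phi$ is the simplest one \cite{HKL}, and to our knowledge no better lower bound was known for analytic flows. The method cannot mark infinitely many orbits, since an analytic field on the torus has finitely many saddles. We mark orbits by wandering intervals instead.

For a surface $M$, let $\V^r(M)$, $2\le r\le\infty$ or $r=\omega$, be the space of $C^r$ vector fields on $M$, with the topology of $C^2$ convergence on compact sets. Put $T^2=\R^2/\Z^2$.

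\begin{definition}
Vector fields $v,w$ on $M$ are \emph{orbitally topologically equivalent}, $v\sim w$, if some homeomorphism of $M$ homotopic to the identity carries the oriented orbits of $v$ to the oriented orbits of $w$.
\end{definition}

Let $\N=\{1,2,\dots\}$ and $\Can=\{0,1\}^\N$. For $\alpha,\beta\in\Can^\N$, write $\alpha=^+\beta$ if $\{\alpha_j\mid j\in\N\}=\{\beta_j\mid j\in\N\}$. This relation is called \emph{equality of countable sets of reals}. A Borel equivalence relation is \emph{countable} if its classes are countable. Our main result is the following.

\begin{theorem}\label{th-main}
The relation $=^+$ is Borel reducible to orbital topological equivalence in $\V^\omega(T^2)$. The reduction is continuous and takes values in one analytic two-parameter family. Consequently:
\begin{enumerate}
\item[(a)] every countable Borel equivalence relation is Borel reducible to $\sim$ on $\V^\omega(T^2)$;
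\item[(b)] no Borel map from $\V^\omega(T^2)$ to a Polish space both separates inequivalent fields and takes at most countably many values on each class. In particular, $\sim$ is not Borel reducible to any countable Borel equivalence relation.
\end{enumerate}
\end{theorem}

Theorems 1 and 2 of \cite{Gon} follow from the case of (b) with one value on each class. If we give up either compactness or analyticity, much simpler arguments give more.

\begin{theorem}\label{th-other}
Orbital topological equivalence is not Borel in $\V^\omega(\R^2)$. In $\V^r(T^2)$, $2\le r\le\infty$, it is not Borel and is not classifiable by countable structures.
\end{theorem}

Goncharuk \cite{Gon} asked for a two-dimensional manifold on which the equivalence of analytic fields is not Borel. Theorem \ref{th-other} provides a noncompact one.

\begin{remark}
The proof of Theorem \ref{th-main} finds Denjoy counterexamples, with infinitely many prescribed orbits of wandering intervals, in an explicit family of circle maps. These maps are analytic except at one point, where they have different exponents on the two sides. (Asymmetric \emph{unimodal} maps, in contrast, have no wandering intervals \cite{OS}.) The idea of obtaining a wandering interval through a sequence of small perturbations comes from G.~Hall \cite{Hall}, who used flat critical points; see also \cite{Pal}. We control the perturbations through double-logarithmic passage times, whose ratio depends on the exponents. This mechanism was discovered by Yu.~Ilyashenko, Yu.~Kudryashov and I.~Schurov \cite{IKS} for sparkling saddle connections.
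\end{remark}

The fields in Theorem \ref{th-main} vanish on two circles, and the proof uses this. We do not settle the following questions.

\emph{Does Theorem \ref{th-main} hold for analytic fields with only hyperbolic zeros?}

\emph{Is the equivalence of analytic fields on a closed surface always Borel?}

\section{Preliminaries: Borel reduction and wandering intervals}

A \emph{Borel reduction} of an equivalence relation $E$ to an equivalence relation $F$ is a Borel map $R$ such that $x\,E\,y$ if and only if $R(x)\,F\,R(y)$. A relation is \emph{classifiable by countable structures} if it is Borel reducible to isomorphism of countable structures in a countable language. The next fact is standard, and we recall its proof.

\begin{proposition}\label{prop-plus}
No Borel map $\Psi$ from $\Can^\N$ to a Polish space both separates $=^+$-inequivalent points and takes at most countably many values on each class.
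\end{proposition}
\begin{proof}
Suppose that $\Psi$ is such a map. Let $V_n$ be the group of permutations of $\N$ that fix $1,\dots,n$. Let $B_n$ be the set of those $\alpha$ for which $\sigma\mapsto\Psi(\sigma\alpha)$ is constant on a comeager subset of $V_n$, and let $\Psi_n(\alpha)$ be this constant. Both $B_n$ and $\Psi_n$ are $V_n$-invariant and Borel \cite[16.1]{Kec}.

For any $\alpha$, the map $\sigma\mapsto\Psi(\sigma\alpha)$ has countably many values. So it is constant on a comeager subset of a coset $V_n\tau$ with $\tau$ finitely supported, and then $\tau\alpha\in B_n$. Therefore some $B_n$ is nonmeager. By the Kuratowski--Ulam theorem, we can fix $\alpha_1,\dots,\alpha_n$ so that the corresponding section of $B_n$ is nonmeager. By the topological zero-one law \cite[8.46]{Kec}, $\Psi_n$ is constant on a comeager set of tails $(\alpha_{n+1},\alpha_{n+2},\dots)$. All these sequences are equivalent, because $\Psi_n(\alpha)$ is a value of $\Psi$ on the class of $\alpha$. But within one class $\alpha_{n+1}$ has only countably many possible values, a contradiction.
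\end{proof}

A \emph{lift} is an increasing homeomorphism $f$ of $\R$ that commutes with $x\mapsto x+1$. Its rotation number $\rot f=\lim f^n(0)/n$ depends continuously on $f$. A lift defines an action of $\Z^2$ on $\R$, in which $e=(i,j)$ acts by $e(x)=f^i(x)-j$. An open interval is \emph{wandering} if its images under this action are pairwise disjoint.

Suppose that $\phi=\rot f$ is irrational. By Poincar\'e's theorem, there is a continuous nondecreasing function $\theta$ with $\theta(f^i(x)-j)=\theta(x)+i\phi-j$, unique up to an additive constant. An open interval is wandering exactly when $\theta$ is constant on it. Let $D(f)$ be the set of values of $\theta$ on wandering intervals. It is invariant under translations from $\Gamma=\Z+\phi\Z$.

\begin{proposition}[Markley \cite{Mar}]\label{prop-Markley}
For lifts $f,\tilde f$ with the same irrational rotation number, the following are equivalent:
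(i) the corresponding circle maps are conjugate by an orientation-preserving homeomorphism;
(ii) $hf=\tilde fh$ for some lift $h$;
(iii) $D(\tilde f)=D(f)+\tau$ for some $\tau\in\R$.
\end{proposition}
\begin{proof}
Lifting a conjugacy, we get $hfh^{-1}=\tilde f+j$ with $j\in\Z$, and $j=0$ because the rotation numbers agree. So (i) and (ii) are equivalent. Uniqueness of $\theta$ shows that (ii) implies (iii). Given (iii), map each fiber $\theta^{-1}(c)$ onto $\tilde\theta^{-1}(c+\tau)$, using an increasing affine map for one $c$ in each coset of $\Gamma$ and extending equivariantly. The result is an increasing equivariant bijection of $\R$, which gives (ii).
\end{proof}

Theorem \ref{th-main} will follow from two statements about a family of lifts $f_\rho$, defined in the next section for $\rho$ in an open set $\Pi\subset\R^2$.

\begin{theorem}\label{th-flow}
There are vector fields $v_\rho$ on $T^2$, jointly analytic in $\rho\in\Pi$ and the point of $T^2$, with the following property. If $f_\rho$ and $f_{\rho'}$ have the same irrational rotation number, then $v_\rho\sim v_{\rho'}$ if and only if $D(f_{\rho'})$ is a translate of $D(f_\rho)$.
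\end{theorem}

\begin{theorem}\label{th-circle}
There are an irrational $\phi$ and a continuous map $R\colon\Can^\N\to\Pi$ such that all $f_{R(\alpha)}$ have rotation number $\phi$, and $D(f_{R(\beta)})$ is a translate of $D(f_{R(\alpha)})$ if and only if $\alpha=^+\beta$.
\end{theorem}

Indeed, $\alpha\mapsto v_{R(\alpha)}$ is the reduction required in Theorem \ref{th-main}. Part (b) follows from Proposition \ref{prop-plus}. By the Feldman--Moore theorem \cite{FM}, the classes of a countable Borel equivalence relation are the orbits of a Borel action of a countable group $\{g_j\}_{j\in\N}$. After a Borel embedding of the space into $\Can$, the map $x\mapsto(g_jx)_j$ reduces this relation to $=^+$. This gives (a).

We prove Theorem \ref{th-flow} in Sec.~\ref{sec-flow} and Theorem \ref{th-circle} in Sec.~\ref{sec-cut}--\ref{sec-end}.

\section{Construction of the family $f_\rho$}

For $\lambda>0$, define lifts $A$ and $S_\lambda$ that fix $0$ by
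$$A(x)=\sqrt{2x-x^2},\qquad \sin\pi S_\lambda(x)=(\sin\pi x)^\lambda\qquad(0\le x\le1).$$
Put
$$F_\lambda=A\circ S_\lambda,\qquad f_\rho=F_\lambda+t,\qquad\rho=(\lambda,t)\in\Pi=\Lambda\times\R,$$
where $\Lambda$ is given by the next lemma. Let $P_{a,b}(x)$ equal $x^a$ for $x\ge0$ and $-|x|^b$ for $x\le0$.

\begin{lemma}\label{lem-family}
There is an open interval $\Lambda\subset(0.9,1.1)$ containing $1$ such that the following holds for $\lambda\in\Lambda$.
\begin{enumerate}
\item[(a)] For $x\notin\Z$, the maps $A$ and $S_\lambda$ are analytic in $(\lambda,x)$ and have positive derivative in $x$. There are increasing analytic local diffeomorphisms $\chi_0,\chi_1$ that fix $0$ and satisfy
$$\chi_0\circ S_\lambda=P_{\lambda,\lambda}\circ\chi_0,\qquad\chi_1\circ A=P_{1/2,2}\circ\chi_1\qquad\text{near }0.$$
\item[(b)] Uniformly in $\lambda$, the function $xF_\lambda'(x)/F_\lambda(x)$ tends to $a=\lambda/2$ as $x\to0+$ and to $b=2\lambda$ as $x\to0-$.
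\item[(c)] $F_\lambda$ is strictly concave on $[0,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The function $\psi(z)=\sign z\cdot\sqrt{-\log\cos\pi z}$ is an analytic diffeomorphism of $(-\frac12,\frac12)$ onto $\R$, and $\psi(S_\lambda(x)-\frac12)=\sqrt\lambda\,\psi(x-\frac12)$. This proves the first claim for $S_\lambda$; for $A$ it is clear. Take $\chi_0(x)=\sin\pi x$.

Let $B(z)=1-\sqrt{1-z^2}=z^2/2+\dots$. By B\"ottcher's theorem \cite[Theorem 9.1]{Mil}, there is a unique invertible analytic germ $\chi_1(z)=z/2+\dots$ with $\chi_1(B(z))=\chi_1(z)^2$. It is real by uniqueness, and odd because its square is even. Near zero, $B(A(x))=x$ for $x\ge0$ and $A(x)=-B(x)$ for $x\le0$. This gives the identity for $\chi_1$.

(b) This follows from (a) and the chain rule.

(c) Write $S=S_\lambda(x)$. We have $A''/A'=-1/(x(1-x)(2-x))$ and $S'=\lambda\cot\pi x\tan\pi S$. Hence, for $x\in(0,1)\setminus\{\frac12\}$,
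$$\sin\pi x\cdot\frac{F_\lambda''}{F_\lambda'}=-\frac{\lambda\cos\pi x\tan\pi S}{S(1-S)(2-S)}+\frac{\pi\lambda\cos\pi x}{\cos^2\pi S}-\frac{\pi}{\cos\pi x}.$$
The left side is continuous in $(\lambda,x)$ for $0<x<1$. The right side shows that it extends continuously to $x=0,1$. For $\lambda=1$ it equals $-\sin\pi x/(x(1-x)(2-x))$, which is negative on $[0,1]$, endpoints included. By compactness, it is negative for all $\lambda$ near $1$.
\end{proof}

\section{The maps $f_\rho$ are realized by analytic vector fields}\label{sec-flow}

We first realize the two power maps of Lemma \ref{lem-family}(a) as transition maps past a zero inside a topological flow box. Such zeros are known as fake saddles; see \cite{Marin} for the generic case.

\begin{lemma}\label{lem-model}
Let $P=P_{1/2,2}$ or $P=P_{\lambda,\lambda}$. On the plane with coordinates $(X,y)$ there are a polynomial vector field $w$ and a continuous first integral $\xi$ of $w$ such that:
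\begin{itemize}
\item $dy(w)>0$ outside the origin;
\item $\xi$ is strictly increasing in $X$, and $\xi(0,y)=0$;
\item outside the ray $\{X=0,\ y\ge0\}$, the function $\xi$ is analytic with positive $X$-derivative;
\item outside the ray $\{X=0,\ y\le0\}$, the same holds for $P\circ\xi$.
\end{itemize}
In the second case, $w$ is analytic in $\lambda$, and the continuity and analyticity above hold jointly with $\lambda$.
\end{lemma}
\begin{proof}
For $|\gamma|<2$, consider
$$w=X(\gamma X-y+y^3)\,\partial_X+(X^2+y^4)\,\partial_y .$$
For $y\neq0$, put $u=X/y$, $Z=y^{-2}$ and $\Delta(u)=u^2-\gamma u+1>0$. Along $w$ we have $\dot u=-yu\Delta(u)$ and $\dot Z=-2y(u^2Z+1)$. Define analytic functions on $\R$ by
$$M(u)=\frac1{\Delta(u)}\exp\Big(-\gamma\int_0^u\frac{d\sigma}{\Delta(\sigma)}\Big),\qquad Q(u)=\int_0^u\Big(\frac{M(\sigma)}{\Delta(\sigma)}-1\Big)\frac{d\sigma}\sigma .$$
Since $M'=-2uM/\Delta$, the function $\log|u|+Q(u)-M(u)Z/2$ has zero derivative along $w$. Thus
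$$\xi_\pm(X,y)=\frac X{|y|}\exp\Big(Q(u)-\frac{M(u)}{2y^2}\Big),\qquad\pm y>0,$$
are analytic first integrals in the two half-planes, and $\partial_X\xi_\pm=(\xi_\pm/X)\,M(1+u^2Z)/\Delta>0$.

As $u\to\pm\infty$, we have $u^2M(u)\to m_\pm>0$ and $\log|u|+Q(u)\to c_\pm\in\R$, locally uniformly in $\gamma$. Here
$$\mu:=m_+/m_-=\exp\big(-2\pi\gamma/\sqrt{4-\gamma^2}\big),$$
and $\gamma\mapsto\mu$ is an analytic diffeomorphism of $(-2,2)$ onto $(0,\infty)$. These limits give $|\xi_\pm|\le C\exp(-c/(X^2+y^2))$ with $c>0$, so $\xi_\pm\to0$ at the origin. At the other points of $\{y=0\}$ the field is transverse to this line. Hence $\xi_\pm$ extend along the flow to neighborhoods of these points, analytically in $(\gamma,X,y)$ and with positive $X$-derivative. For $X>0$,
$$\xi_\pm(X,0)=e^{c_\pm-m_\pm/(2X^2)},\qquad\xi_\pm(-X,0)=-e^{c_\mp-m_\mp/(2X^2)}.$$
So on $\{y=0\}$ we have $\xi_+=C_1\xi_-^\mu$ for $X>0$ and $|\xi_+|=C_2|\xi_-|^{1/\mu}$ for $X<0$, where $C_1,C_2>0$ are analytic in $\gamma$.

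For $P=P_{1/2,2}$, take $\mu=1/2$. Since $\mu\ne1/\mu$, we can multiply $\xi_+$ and $\xi_-$ by positive constants to make $C_1=C_2=1$.

For $P=P_{\lambda,\lambda}$, take $\mu=\lambda$ and pull back by $(X,y)\mapsto(X^2,y)$. The field becomes
$$\tfrac12X(\gamma X^2-y+y^3)\,\partial_X+(X^4+y^4)\,\partial_y .$$
As new $\xi_-$ and $\xi_+$, take $\sign X\sqrt{\xi_-(X^2,y)}$ and $\sign X\sqrt{\xi_+(X^2,y)/C_1}$. For $y\ne0$, each of them is $X$ times a positive analytic function, so they keep the properties listed above.

In both cases $\xi_+=P\circ\xi_-$ on $\{y=0\}$, and hence near each point of this line other than the origin. Set $\xi=\xi_-$ for $y\le0$ and $\xi=P^{-1}\circ\xi_+$ for $y\ge0$.
\end{proof}

We use the following classical results of H.~Grauert and H.~Cartan \cite{Gra,Car}. A connected second countable real-analytic manifold admits a proper analytic embedding into a Euclidean space. In particular, it has an analytic Riemannian metric, and diffeomorphic compact analytic manifolds are analytically diffeomorphic. The first cohomology of its sheaf of analytic functions vanishes. In particular, if open sets $O_1,O_2$ cover the manifold, then every analytic function on $O_1\cap O_2$ equals $h_2-h_1$ with $h_i$ analytic on $O_i$.

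\begin{proof}[Proof of Theorem \ref{th-flow}]
\textbf{Analytic structure.}
Consider the family of mapping tori
$$\Sigma=(\Pi\times\R/\Z\times\R)\,/\,\big((\rho,x,y+2)\equiv(\rho,f_\rho(x),y)\big).$$
Let $\xi^0,\xi^1$ be the first integrals of Lemma \ref{lem-model} for $P_{\lambda,\lambda}$ and $P_{1/2,2}$, respectively. Cover the topological manifold $\Sigma$ by charts $(\rho,X,y)$, with $X$ defined as follows:
\begin{itemize}
\item $X=x$ on $\{-1<y<0\}$, and also on $\{x\ne0,\ -\frac12<y<\frac32\}$;
\item $X=S_\lambda(x)$ on $\{0<y<1\}$;
\item $\xi^0(X,y)=\chi_0(x)$ on a small neighborhood of $\{x=0,\ y=0\}$;
\item $\xi^1(X,y-1)=\chi_1(S_\lambda(x))$ on a small neighborhood of $\{x=0,\ y=1\}$.
\end{itemize}
The last two equations define topological charts, since $\xi^0,\xi^1$ are continuous and strictly increasing in $X$. We call these two charts special and take them disjoint.

The transition maps are analytic diffeomorphisms. For non-special charts this follows from Lemma \ref{lem-family}(a). In the first special chart,
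$$x=\chi_0^{-1}(\xi^0),\qquad S_\lambda(x)=\chi_0^{-1}(P_{\lambda,\lambda}\circ\xi^0).$$
In the second one,
$$S_\lambda(x)=\chi_1^{-1}(\xi^1),\qquad f_\rho(x)=t+\chi_1^{-1}(P_{1/2,2}\circ\xi^1),$$
and $f_\rho(x)$ is the coordinate used on $\{1<y<2\}$. Lemma \ref{lem-model} now gives the claim. So $\Sigma$ is an analytic manifold, and the projections to $\rho$ and to $y\bmod2$ are analytic.

\textbf{The vector field.}
Let $O_1$ be the union of the special charts, and let $O_2$ be the complement of $\{x=0,\ y\in\{0,1\}\}$. On $O_2$ there is an analytic field $Y$, tangent to the curves $(\rho,x)=\mathrm{const}$, with $dy(Y)=1$. On $O_1\cap O_2$ it equals $w/dy(w)$, where $w$ is the corresponding model field. Write $\log dy(w)=h_2-h_1$ with $h_i$ analytic on $O_i$. Then $e^{h_2}Y$ and $e^{h_1}w$ agree on $O_1\cap O_2$ and define an analytic field on $\Sigma$. Multiply it by $\sin^2\pi y$ and call the result $v$.

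The projection $\Sigma\to\Pi$ is a proper analytic submersion. Lift $\partial_\lambda$ and $\partial_t$ orthogonally to its fibers $\Sigma_\rho$, using an analytic metric. The flows of these lifts give an analytic trivialization $\Sigma\cong\Pi\times T^2$. It turns $v$ into an analytic family $v_\rho$ on $T^2$.

\textbf{Equivalence.}
In the coordinates $(x,y)$ on $\Sigma_\rho$, the zeros of $v_\rho$ form the circles $\{y=0\}$ and $\{y=1\}$. The other orbits are the segments $\{x\}\times(0,1)$ and $\{x\}\times(1,2)$, directed upwards. Each zero is the starting point of exactly one such orbit. Sending it to the endpoint of this orbit defines a map of the zero set to itself, whose square on either circle is $x\mapsto f_\rho(x)$.

An equivalence between $v_\rho$ and $v_{\rho'}$ conjugates these maps. It preserves the orientation of the circles, since it is homotopic to the identity. By Proposition \ref{prop-Markley}, $D(f_{\rho'})$ is a translate of $D(f_\rho)$.

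Conversely, if these sets are translates, then $hf_\rho=f_{\rho'}h$ for a lift $h$. The map $(x,y)\mapsto(h(x),y)$ descends to a homeomorphism $\Sigma_\rho\to\Sigma_{\rho'}$ that takes oriented orbits to oriented orbits. It commutes with the deck transformations of the universal covering $\Pi\times\R^2\to\Sigma$. Thus it acts trivially on $\pi_1(T^2)=\pi_1(\Sigma)$ and is homotopic to the identity.
\end{proof}

\section{Wandering intervals survive a change of period}\label{sec-cut}

Fix integers $q\ge1$ and $p,q',p'$ with $q'p-p'q=1$, and put
$$G=f_\rho^q-p,\qquad T=f_\rho^{q'}-p'.$$
These maps commute and generate the $\Z^2$-action; we omit their dependence on $\rho$ from the notation. Increasing $t$ by $\eps>0$ increases $G$ by at least $\eps$. Hence for each $\lambda$ there is a unique $t=t_0(\lambda)$ with $G(0)=0$, and $t_0$ is continuous. For sets, $J<J'$ means that $J$ lies strictly to the left of $J'$.

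\begin{lemma}\label{lem-periodic}
Suppose that $G(0)=0$. Then the $\Z^2$-orbit of $0$ is the increasing sequence $T^i(0)$, $i\in\Z$, and $G(x)>x$ outside this orbit. If a compact interval $J$ satisfies $J<G(J)$, then its interior is wandering. If $G(x)>x$, then $[x,G(x))$ meets every $\Z^2$-orbit except that of $0$.
\end{lemma}
\begin{proof}
We have $T^qG^{-q'}(x)=x+1$, so $T^q(0)=1$. Thus the points $T^i(0)$ increase with $i$, are fixed by $G$, and include all integers. The map $f_\rho$ permutes the intervals between them and is increasing and strictly concave on each. Therefore $G$ is strictly concave on each of these intervals. As it fixes the endpoints, $G(x)>x$ inside. The remaining claims follow because $T$ sends each interval to the next one.
\end{proof}

The next lemma is the main step. Its conclusion holds for \emph{all} large $N$, and this will let us perturb many maps at once while keeping their rotation numbers equal.

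\begin{lemma}\label{lem-cut}
Suppose that $G(0)=0$ and $s<x<y<G(s)$ at the parameter $\rho_0=(\lambda_0,t_0(\lambda_0))$. Let $W$ be a neighborhood of $\rho_0$ and $U$ a neighborhood of $s$. Then for every sufficiently large $N$ there is $\rho\in W$ for which the map $\hat G=G^NT^{-1}$ fixes $0$, has a fixed point in $U$, and satisfies $\hat G(x)>y$.
\end{lemma}
\begin{proof}
\textbf{Preparation.}
Choose $e\in\Z^2$ such that at $\rho_0$ the point $s'=e(s)$ lies in $(0,T(0))$. Choose $x',y'$ with $s'<x'<e(x)<e(y)<y'<G(s')$. For $\rho$ near $\rho_0$, these inequalities persist and $e^{-1}(s')\in U$. Since $\hat G$ commutes with $e$, it suffices to obtain $\hat G(0)=0$, $\hat G(s')=s'$ and $\hat G(x')>y'$. So we assume that $0<s<T(0)$, and we will make $s$ itself a fixed point. We may take $W$ compact and so small that $0<s<T(0)$ and $y<G(s)$ throughout $W$.

Put $\eta=G(0)$ and $g=G-\eta$. At $\rho_0$ the rotation number is $p/q$ in lowest terms, so $f_\rho^i(0)\notin\Z$ for $0<i<q$. Hence, for $\rho$ near $\rho_0$, the germ of $g$ at $0$ is $F_\lambda$ followed by a local diffeomorphism that fixes $0$ and is analytic jointly with $\rho$. By Lemma \ref{lem-family}(b), after shrinking $W$ we have, uniformly on $W$,
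\begin{equation}\label{eq-exp}
zg'(z)/g(z)\to a\quad(z\to0+),\qquad zg'(z)/g(z)\to b\quad(z\to0-).
\end{equation}
We will find $k,l$ with $k+l=N$ and a parameter at which
\begin{equation}\label{eq-kl}
G^k(0)=s,\qquad G^lT^{-1}(s)=0 .
\end{equation}
These equations imply that $\eta>0$ and that $\hat G$ fixes $0$ and $s$.

\textbf{Step 1: if $W$ is small and $k,l$ are large, then \eqref{eq-kl} implies $\hat G(x)>y$.}
Choose $r>0$ such that $zg'/g\le2/3$ on $(0,r]$ and $zg'/g\ge3/2$ on $[-r,0)$, for all $\rho\in W$. Put
$$z_i=G^{-i}(y),\quad z_i'=G^{1-i}(s),\qquad u_i=G^iT^{-1}(x),\quad u_i'=G^iT^{-1}(s).$$
At $\rho_0$, all four sequences tend to $0$ by Lemma \ref{lem-periodic}. So we can fix $i_0$ and $\kappa<1$, and shrink $W$, so that on $W$
$$-r<u_{i_0}'<u_{i_0}<0<z_{i_0}<z_{i_0}'<r,\qquad z_{i_0}/z_{i_0}'\le\kappa,\qquad u_{i_0}/u_{i_0}'\le\kappa .$$

Assume \eqref{eq-kl}. For $i_0\le i\le k$ we have $0<z_i<z_i'<r$, and $z_k'=\eta$. For $i_0\le i<k$,
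$$\frac{z_i}{z_i'}=\frac{g(z_{i+1})+\eta}{g(z_{i+1}')+\eta}\ge\frac{g(z_{i+1})}{g(z_{i+1}')}\ge\Big(\frac{z_{i+1}}{z_{i+1}'}\Big)^{2/3}.$$
Thus $z_k/\eta\le\kappa^{(3/2)^{k-i_0}}$.

Similarly, $-r<u_i'<u_i<u_{i+1}'\le0$ for $i_0\le i<l$. For $i_0\le i<l-1$,
$$\frac{u_{i+1}}{u_{i+1}'}=\frac{|g(u_i)|-\eta}{|g(u_i')|-\eta}\le\frac{g(u_i)}{g(u_i')}\le\Big(\frac{u_i}{u_i'}\Big)^{3/2}.$$
Since $g(u_{l-1}')=-\eta$, we get
$$u_l/\eta=1-g(u_{l-1})/g(u_{l-1}')\ge1-\kappa^{(3/2)^{l-i_0}}.$$
So $u_l>\eta/2>z_k$ once $k$ and $l$ exceed a bound that depends only on $i_0$ and $\kappa$. Applying $G^k$, we obtain $\hat G(x)>y$. From now on $W$ is fixed.

\textbf{Step 2: passage times.}
Fix $\lambda$ such that $(\lambda,t_0(\lambda))$ is interior to $W$. For $t>t_0(\lambda)$, Lemma \ref{lem-periodic} gives
\begin{equation}\label{eq-drift}
G(z)\ge z+t-t_0(\lambda)\qquad\text{for all }z.
\end{equation}
Let $k(t)$ be the least $k$ with $G^k(0)\ge s$, and $l(t)$ the least $l$ with $G^lT^{-1}(s)\ge0$. We claim that, as $t\downarrow t_0(\lambda)$,
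\begin{equation}\label{eq-ratio}
\frac{l(t)}{k(t)}\to\omega(\lambda):=\frac{\log(1/a)}{\log b}=\frac{\log(2/\lambda)}{\log(2\lambda)} .
\end{equation}

Note that $\eta\downarrow0$. Put $\ell(z)=\log\log(1/|z|)$ and fix a small $\eps>0$. Integrating \eqref{eq-exp}, we find an arbitrarily small $r>0$, independent of $t$, such that
$$z^{a+\eps}\le g(z)\le\tfrac12z^{a-\eps}\ \text{ on }(0,r],\qquad2|z|^{b+\eps}\le|g(z)|\le|z|^{b-\eps}\ \text{ on }[-r,0).$$
At $t_0(\lambda)$, the only fixed point of $G$ in $[T^{-1}(s),s]$ is $0$. Hence the number of iterates spent in $[r,s]$ or in $[T^{-1}(s),-r]$ stays bounded. The point at which the orbit of $T^{-1}(s)$ enters $[-r,0)$ stays away from $0$.

If $\eta\le z\le r$, then $g(z)\le G(z)\le2g(z)$, so $z^{a+\eps}\le G(z)\le z^{a-\eps}$. Each such step decreases $\ell$ by $\log(1/a)+O(\eps)$. Following the orbit from $G(0)=\eta$ until it leaves $(0,r]$, we get
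$$k(t)=\frac{\ell(\eta)}{\log(1/a)+O(\eps)}+O(1).$$

If $-r\le z<0$ and $G(z)\le-\eta$, then $|g(z)|/2\le|G(z)|\le|g(z)|$, so $|z|^{b+\eps}\le|G(z)|\le|z|^{b-\eps}$. Each such step increases $\ell$ by $\log b+O(\eps)$. Let $z_*$ be the last point of the orbit of $T^{-1}(s)$ in $(-\infty,-\eta]$. Then $|g(z_*)|<2\eta$, so $|z_*|^{b+\eps}<\eta\le|z_*|$ and $\ell(z_*)=\ell(\eta)+O(1)$. Moreover, $G^2(z_*)>G(-\eta)\ge\eta-\eta^{b-\eps}>0$. Therefore
$$l(t)=\frac{\ell(\eta)}{\log b+O(\eps)}+O(1).$$
Letting first $\eta$ and then $\eps$ tend to zero proves \eqref{eq-ratio}.

\textbf{Step 3: solving \eqref{eq-kl}.}
Choose $\lambda_1<\lambda_0<\lambda_2$ such that the graph of $t_0$ over $[\lambda_1,\lambda_2]$ is interior to $W$. Put $k=\lfloor N/(1+\omega(\lambda_0))\rfloor$ and $l=N-k$. Then $k,l\to\infty$ and $l/k\to\omega(\lambda_0)$ as $N\to\infty$.

By monotonicity in $t$, the equation $G^k(0)=s$ has a unique solution $t=\tau_k(\lambda)$, continuous in $\lambda$. By \eqref{eq-drift}, $0<\tau_k-t_0\le s/k$. So for large $N$ the graph of $\tau_k$ over $[\lambda_1,\lambda_2]$ lies in $W$. On this graph $k(t)=k$. Since $\omega$ is strictly decreasing, \eqref{eq-ratio} shows that for all large $N$ we have $l(t)>l$ at the endpoint over $\lambda_1$ and $l(t)<l$ at the endpoint over $\lambda_2$. Thus $G^lT^{-1}(s)$ changes sign along the graph, and \eqref{eq-kl} holds at some point of it.
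\end{proof}

\section{Construction of the reduction}

We will choose integers $N_n\ge n+3$, $n\ge0$, the same for all inputs. They define
$$(q_{-1},p_{-1})=(0,-1),\quad(q_0,p_0)=(1,0),\quad(q_{n+1},p_{n+1})=N_n(q_n,p_n)-(q_{n-1},p_{n-1}).$$
By induction, $q_{n-1}p_n-p_{n-1}q_n=1$ and $q_{n+1}\ge(n+2)q_n$. Put $G_n=f_\rho^{q_n}-p_n$. Then $G_{n+1}=G_n^{N_n}G_{n-1}^{-1}$, so Sec.~\ref{sec-cut} applies with $G=G_n$, $T=G_{n-1}$ and $\hat G=G_{n+1}$.

Extend each $\alpha\in\Can^\N$ by the term $\alpha_0=\mathbf 0=000\ldots$. Write $\zeta|m$ for the first $m$ digits of $\zeta\in\Can$, and order words of equal length lexicographically. The \emph{$m$-prefix} of $\alpha$ is $(\alpha_0|m,\dots,\alpha_m|m)$; there are finitely many $m$-prefixes. An index $j\in\{0,\dots,m\}$ is \emph{active} for this prefix if its \emph{label} $\alpha_j|m$ differs from $\alpha_i|m$ for all $i<j$. The index $0$ is active and has the least label. When $m$ grows, active indices stay active and their labels keep their order.

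\begin{definition}
A \emph{configuration of level $n$} for an $m$-prefix consists of:
\begin{itemize}
\item an open set $W\subset\Pi$, with a \emph{base point} in $W$ at which $G_n(0)=0$;
\item for each active $j$, a nondegenerate compact interval $J_j$ and an element $e_j\in\Z^2$, with $e_0=0$.
\end{itemize}
We require that for every $\rho\in W$ the intervals $K_j=e_j(J_j)$ satisfy
\begin{equation}\label{eq-chain}
K_0<K_{j_1}<\dots<K_{j_d}<G_n(K_0),
\end{equation}
where $0,j_1,\dots,j_d$ are the active indices in increasing order of their labels.
\end{definition}

The intervals $J_j$ do not depend on $\rho$, while the $K_j$ depend on it continuously. Condition \eqref{eq-chain} is open in $\rho$. By Lemma \ref{lem-periodic}, the interiors of all $J_j$ are wandering at the base point.

\medskip
\textbf{The cut at a word.}
Suppose that every $m$-prefix has a configuration of level $n$, and let $w\in\{0,1\}^m$. We raise all these configurations to level $n+1$ as follows.

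Consider one configuration at its base point. Choose $s$ strictly between the last $K_j$ with label $\le w$ and the next term of \eqref{eq-chain}. Then there are $x,y$ such that
$$s<x<(K_j)_{\text{label}>w}<(G_nK_j)_{\text{label}\le w}<y<G_n(s),$$
where each group is ordered by labels and the first group may be empty. Shrink $W$ so that these inequalities hold throughout $W$.

Having done this for each of the finitely many configurations, choose $N_n\ge n+3$ so large that Lemma \ref{lem-cut} applies to all of them. In each $W$ we get a new base point, at which $G_{n+1}(0)=0$ and $G_{n+1}(x)>y$. At this point,
$$(G_nK_j)_{\text{label}\le w}<(G_{n+1}K_j)_{\text{label}>w}<G_{n+1}G_n(K_0).$$
Apply $G_n^{-1}$. We obtain \eqref{eq-chain} at level $n+1$, provided that we change the elements $e_j$ by the rule
\begin{equation}\label{eq-update}
K_j\ \text{ is replaced by }\ G_{n+1}G_n^{-1}(K_j)\quad\text{if the label of $j$ exceeds }w.
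\end{equation}
The other $e_j$, and all $J_j$, are unchanged. Finally, replace $W$ by a neighborhood of the new base point, contained in $W$, on which \eqref{eq-chain} holds.

\medskip
\textbf{The induction.}
Let $U_1,U_2,\dots$ list the open intervals with rational endpoints. For the single $0$-prefix, start at level $0$ with the base point $(1,0)$, the interval $J_0=[\frac13,\frac12]$ and a small $W$. This is a configuration, since $A(\frac13)>\frac12$. Round $m\ge1$ has three parts.

\begin{enumerate}
\item Give each $m$-prefix a copy of the configuration of the $(m-1)$-prefix that it extends. For each newly active $j$, put $e_j=0$ and choose $J_j$ so that \eqref{eq-chain} holds at the base point. Shrink $W$ around the base point so that \eqref{eq-chain} holds on it, its diameter is less than $1/m$, and its closure lies in the previous $W$.

\item Perform the cut at each word $w\in\{0,1\}^m$, one after another.

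\item For each $m$-prefix in turn, arrange that one of the following holds throughout its set $W$:
\begin{itemize}
\item[(A)] some image of $U_m$ under $\Z^2$ meets the interior of some $J_j$;
\item[(B)] $U_m$ is not wandering.
\end{itemize}
\end{enumerate}

Let us explain part 3. At the base point of the given prefix, Lemma \ref{lem-periodic} shows that all but countably many points of $\R$ have an image either inside some $K_j$ or strictly between two consecutive terms of \eqref{eq-chain}. Take such a point in $U_m$, and let $s\in e(U_m)$ be its image. In the first case, (A) holds after shrinking $W$.

In the second case, let $w$ be the label of the left one of the two terms. Perform the cut at $w$ for all prefixes. For the given prefix, use this point $s$, and choose a neighborhood $U$ of $s$ and shrink $W$ so that $U\subset e(U_m)$ throughout $W$. At the new base point, $G_{n+1}$ has a fixed point in $e(U_m)$, and hence in $U_m$. The condition $G_{n+1}(U_m)\cap U_m\ne\varnothing$ is open, so (B) holds after shrinking $W$. Both (A) and (B) survive all later steps, because the sets $W$ only decrease.

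\medskip
For $\alpha\in\Can^\N$, the sets $W$ attached to its prefixes have exactly one common point $\rho(\alpha)$, and the base points converge to it. Sequences with the same $m$-prefix give parameters at distance less than $1/m$. Thus $\alpha\mapsto\rho(\alpha)$ is continuous.

\section{The wandering intervals determine the countable set}\label{sec-end}

We have $p_{n+1}/q_{n+1}-p_n/q_n=1/(q_nq_{n+1})$. So $p_n/q_n$ increases to a limit $\phi$, and
$$0<\delta_n:=q_n\phi-p_n\le2/q_{n+1}.$$
In particular, $\phi$ is irrational. The rotation number at a base point of level $n$ is $p_n/q_n$. By continuity, $\rot f_{\rho(\alpha)}=\phi$ for every $\alpha$. Recall that $\Gamma=\Z+\phi\Z$.

Let $w_n$ be the word used to pass from level $n$ to level $n+1$, and let $m_n$ be its length. For $\zeta\in\Can$, put $\eps_n(\zeta)=1$ if $\zeta|m_n>w_n$ and $\eps_n(\zeta)=0$ otherwise. Define
$$\Theta(\zeta)=\sum_{n\ge0}\eps_n(\zeta)(\delta_n-\delta_{n+1}).$$
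The function $\Theta$ does not depend on $\alpha$, and $\Theta(\mathbf 0)=0$.

\begin{lemma}\label{lem-D}
Up to a translation, $D(f_{\rho(\alpha)})=\{\Theta(\alpha_j)\mid j\ge0\}+\Gamma$.
\end{lemma}
\begin{proof}
An index $j$ is eventually active if and only if $\alpha_j\ne\alpha_i$ for all $i<j$. So the eventually active indices account for all values of $\alpha$. For such $j$, the interior of $J_j$ is wandering at all sufficiently late base points. Being wandering is a closed condition on $\rho$, so it holds at $\rho(\alpha)$ too. Thus the function $\theta$ of $f_{\rho(\alpha)}$ is constant on $J_j$. Normalize it by $\theta(J_0)=0$.

All the chains \eqref{eq-chain} attached to $\alpha$ hold at $\rho(\alpha)$. At level $n$ they give $0\le\theta(K_j)\le\delta_n$, so $\theta(K_j)\to0$ as the level grows. By \eqref{eq-update}, the passage from level $n$ to level $n+1$ decreases $\theta(K_j)$ by $\eps_n(\alpha_j)(\delta_n-\delta_{n+1})$. If $J_j$ was introduced at level $n_j$, it follows that
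$$\theta(J_j)=\sum_{n\ge n_j}\eps_n(\alpha_j)(\delta_n-\delta_{n+1})\in\Theta(\alpha_j)+\Gamma .$$
This proves one inclusion. Conversely, any wandering interval contains some $U_m$. For this $m$, alternative (B) fails at $\rho(\alpha)$, so (A) holds. Hence $\theta(U_m)\in\theta(J_j)+\Gamma$ for some $j$.
\end{proof}

\begin{lemma}\label{lem-arith}
If $(c_n)$ is a bounded sequence of integers and $\sum c_n(\delta_n-\delta_{n+1})\in\Gamma$, then $(c_n)$ is eventually constant.
\end{lemma}
\begin{proof}
The sum equals $\sum d_n\delta_n$, where $d_n=c_n-c_{n-1}$ and $c_{-1}=0$. Subtracting the first $n$ terms, we see that the tail $r_n=\sum_{i\ge n}d_i\delta_i$ equals $a_n\phi-b_n$ with integers $a_n,b_n$, where $a_n=O(q_{n-1})$. Also $r_n=O(1/q_{n+1})$. For $i=n-1$ and $i=n$, the integer
$$a_np_i-b_nq_i=q_ir_n-a_n\delta_i$$
tends to zero, because $q_{n+1}/q_n\to\infty$. So both integers vanish for large $n$, which forces $a_n=b_n=0$. Thus $r_n=0$, and hence $d_n=0$, for all large $n$.
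\end{proof}

\begin{proof}[Proof of Theorem \ref{th-circle}]
Every nonempty word occurs among the $w_n$, and $\eps_n\equiv0$ when $w_n=1\ldots1$. So, by Lemma \ref{lem-arith}, $\Theta(\zeta)\pm\Theta(\zeta')\in\Gamma$ implies that $\eps_n(\zeta)\pm\eps_n(\zeta')=0$ for all large $n$. We draw two conclusions.
\begin{enumerate}
\item[(i)] If $\Theta(\zeta)-\Theta(\zeta')\in\Gamma$, then $\zeta=\zeta'$. Indeed, if $\zeta<\zeta'$, then $\eps_n(\zeta)\ne\eps_n(\zeta')$ whenever $w_n$ is a long enough initial word of $\zeta$.
\item[(ii)] If $\Theta(\zeta)+\Theta(\zeta')\in\Gamma$, then $\zeta=\zeta'=\mathbf 0$. This follows by considering the words $w_n=0\ldots0$.
\end{enumerate}

Let $\mathcal A=\{\alpha_j\mid j\ge0\}$ and $\mathcal B=\{\beta_j\mid j\ge0\}$. By Lemma \ref{lem-D}, the sets $D(f_{\rho(\alpha)})$ and $D(f_{\rho(\beta)})$ are translates if and only if
$$\Theta(\mathcal A)+\Gamma=\tau+\Theta(\mathcal B)+\Gamma\quad\text{for some }\tau.$$
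This holds if $\mathcal A=\mathcal B$. Conversely, suppose that it holds. Since $\mathbf 0\in\mathcal A\cap\mathcal B$, we have $\tau\in\Theta(\zeta)+\Gamma$ and $-\tau\in\Theta(\zeta')+\Gamma$ for some $\zeta\in\mathcal A$ and $\zeta'\in\mathcal B$. Then (ii) gives $\tau\in\Gamma$, and (i) gives $\mathcal A=\mathcal B$.

Finally, put $R(\alpha)=\rho(1\alpha_1,1\alpha_2,\dots)$, where the digit $1$ is written in front of each term. No term of the new sequence equals $\mathbf 0$, so $R$ has the required property.
\end{proof}

This completes the proof of Theorem \ref{th-main}.

\section{Smooth vector fields and vector fields on the plane}

We now prove Theorem \ref{th-other} by adapting two known codings to flows. The first represents a linear order by intervals, as in G.~Hjorth's treatment of interval homeomorphisms \cite{Hj}. The second pins a limit curve by a dense sequence of marked points, as in Peng's proof for diffeomorphisms \cite{Peng}. We use two facts. Isomorphism of linear orders on $\N$ is not Borel \cite{FS}. The relation ``$z_n-z_n'\to0$'' on $[0,\frac12]^\N$ is not classifiable by countable structures (see \cite{Hj} and \cite[Lemma 6.2.2]{Kan}).

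For a linear order $L$ on $\N$, let $I_n(L)$ be the open interval of length $2^{-n}$ with left endpoint $\sum_{m<_Ln}2^{-m}$. These intervals are disjoint and ordered as in $L$, and their union is dense in $[0,1]$. Hence an isomorphism $\sigma\colon L\to L'$ induces an increasing homeomorphism $h_\sigma$ of $[0,1]$ that maps $I_n(L)$ affinely onto $I_{\sigma(n)}(L')$. We extend it to $\R$ by the identity.

\begin{proof}[Proof of Theorem \ref{th-other}]
\textbf{Analytic fields on the plane.}
We may restrict to orders that have a least element and no greatest one. Indeed, the ordered sum $\N+L+\Z$ has this property and determines $L$ up to isomorphism. Let $x_n$ be the midpoint of $I_n(L)$, and put
$$E_L(z)=\prod_{n\ge1}\Big(1-\frac z{x_n+2^ni}\Big),\qquad v_L=\frac{|E_L(x+iy)|^2}{1+|E_L(x+iy)|^2}\,\partial_y .$$
This analytic field depends continuously on $L$ and vanishes exactly at the points $(x_n,2^n)$.

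A vertical line is either an orbit, or the union of a zero and the two orbits adjacent to it. So an equivalence between $v_L$ and $v_{L'}$ permutes vertical lines. It induces a homeomorphism of $\R$ that takes $\{x_n\}$ onto $\{x_n'\}$. The restriction on the orders forces this homeomorphism to be increasing, so $L\cong L'$.

Conversely, let $\sigma\colon L\to L'$ be an isomorphism. The map $(x,y)\mapsto(h_\sigma(x),y)$ sends the zeros of $v_L$ to the points $(x'_{\sigma(n)},2^n)$. Join each of these points to $(x'_{\sigma(n)},2^{\sigma(n)})$ by a vertical segment. The segments are disjoint, and each compact set meets finitely many of them. So they have disjoint rectangular neighborhoods that form a locally finite family. In each rectangle, move the first point to the second by a homeomorphism that preserves vertical lines and is the identity on the boundary. The composition is an orientation-preserving equivalence. Thus $v_L\sim v_{L'}$ if and only if $L\cong L'$, and $\sim$ is not Borel.

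\textbf{Smooth fields: the relation is not Borel.}
Fix a countable base of open discs $B_i\subset T^2$, and smooth functions $b_i\ge0$ that are positive exactly on $B_i$ and satisfy $\|b_i\|_{C^i}\le2^{-i}$. For a compact $K\subset T^2$, put
$$v_K=\Big(\sum_{B_i\cap K=\varnothing}b_i\Big)\partial_y .$$
This $C^\infty$ field has zero set $K$ and is a Borel function of $K$. Suppose that a homeomorphism homotopic to the identity permutes the oriented vertical circles and takes $K$ to $K'$. Then it is an equivalence between $v_K$ and $v_{K'}$.

Let $K_L$ be the complement of the union of the annuli $\frac12I_n(L)\times\R/\Z$. If $L\cong L'$, the rescaled map $h_\sigma$ gives $v_{K_L}\sim v_{K_{L'}}$. Conversely, an equivalence takes these annuli to those of $L'$. It preserves their cyclic order, being homotopic to the identity. It also preserves $[\frac12,1]\times\R/\Z$, the only component of the zero set with nonempty interior. Hence $L\cong L'$.

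\textbf{Smooth fields: countable structures do not suffice.}
Fix a dense sequence $(r_n)$ in $\R/\Z$. For $z\in[0,\frac12]^\N$, put $y_{2n}=z_n$, $y_{2n-1}=r_n$, and
$$K(z)=(\{0\}\times\R/\Z)\cup\{(2^{-n},y_n)\mid n\ge1\}.$$
If $z_n-z_n'\to0$, there is a continuous $u\colon\R/\Z\to\R$ with $u(0)=0$ and $u(2^{-n})=y_n'-y_n$. Then $(x,y)\mapsto(x,y+u(x))$ is an equivalence between $v_{K(z)}$ and $v_{K(z')}$.

Conversely, let $H$ be an equivalence. It preserves the circle $\{x=0\}$. It permutes the circles $\{x=2^{-n}\}$, each of which consists of an isolated zero and its homoclinic orbit. This permutation preserves or reverses their order in $\{0<x<1\}$, so it is trivial. Thus $H(2^{-n},y_n)=(2^{-n},y_n')$ for all $n$. Taking odd $n$ and passing to limits, we see that $H$ fixes $\{x=0\}$ pointwise. By uniform continuity, the distance between $H(2^{-n},y_n)=(2^{-n},y_n')$ and $H(0,y_n)=(0,y_n)$ tends to zero. Hence $z_n-z_n'\to0$.
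\end{proof}

\end{document}
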